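# Flat Limits of Determinantal Point Processes by Completing the Square

Claude

*Autonomous unpublished manuscript*

**Abstract.** As a kernel becomes flat, the L-ensembles it defines on a finite set converge to extended L-ensembles. Barthelmé, Tremblay, Usevich and Amblard identified the limits in two theorems, one for samples of fixed size and one for samples of varying size. We give a short, self-contained proof of both. Completing the square once in the Taylor expansion of the kernel matrix turns every principal minor into a bordered determinant whose entries converge. The limiting laws are then read off by setting the flatness parameter to zero.

## Introduction

An L-ensemble draws a subset $X$ of a finite ground set with probability proportional to a principal minor $\det L_X$. If $L$ is a kernel matrix, nearby points make the minor small, so samples are spread out. The kernel carries an inverse length-scale $\varepsilon$, and letting $\varepsilon\to0$ gives the *flat limit* of Driscoll and Fornberg [8]. All minors of size at least two then vanish, at rates that depend on their size, the dimension and the smoothness of the kernel. The process nevertheless has a limit, which was determined in [2, Theorems 5.1 and 5.2]. This paper gives a simpler proof of those two theorems.

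The idea is visible for the exponential kernel. Let $L_\varepsilon=[e^{-\varepsilon\|x_i-x_j\|}]$ and let $D$ be the distance matrix, so that
$$\varepsilon^{-1}L_\varepsilon=-D+\varepsilon^{-1}\mathbf 1\mathbf 1^\top+O(\varepsilon).$$
The diverging term can be moved into the corner of a larger matrix, where it appears inverted:
$$\varepsilon\,\det(\varepsilon^{-1}L_\varepsilon)_X=-\det\begin{pmatrix}-D_X+O(\varepsilon)&\mathbf 1\\ \mathbf 1^\top&-\varepsilon\end{pmatrix}.$$
The factor $\varepsilon$ on the left is the same for all $X$, whatever their size, so it disappears on normalisation. Setting $\varepsilon=0$ on the right gives the limiting law. We show that the general case reduces to this calculation.

### Contributions

The proof in [2] starts from three determinant expansions established in [3]. It treats fixed sizes regime by regime, finds the law of the sample size by minimising a piecewise linear exponent, and reassembles the process through a mixture representation from [14].

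A more direct approach to the underlying matrix asymptotics was later found by Usevich and Barthelmé [15]. They put kernel matrices in a graded "generalised kernel form" and obtain limits of regularised inverses from successive Schur complements; see also [1], and [11] for the Gaussian kernel. Regularised inverses are marginal kernels, so limiting processes can be recovered from them using the description in [14] of the marginal kernel of an extended L-ensemble.

Our proof consists of one factorisation (Proposition 3.1) and one determinant identity (Lemma 2.2).

- It works directly with probabilities and never computes the order in $\varepsilon$ of a minor.
- It needs no orthogonalisation, eigenvectors, marginal kernels or mixtures.
- The same calculation covers every dimension, every smoothness order, and both fixed and varying size.

Several ingredients are borrowed. The graded Taylor expansion and the Schur complement of the Wronskian come from [3, 15]. Lemma 2.2 extends the limit for pencils $\varepsilon A+VV^\top$ in [14]; related ideas are diffuse priors for splines [16] and conditional L-ensembles [4]. Absorbing high-degree terms into low-degree columns is in the spirit of RBF-QR [7]. Our contribution is to let the border of the determinant depend on $\varepsilon$, which allows a single block elimination to handle the whole flat limit.

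We also write out the non-degeneracy conditions that [2] leaves implicit. Section 5 shows that the statements are undefined or can fail without them.

### Structure of the paper

Section 1 fixes notation, and Section 2 gives the convergence lemma for L-ensembles. The factorisation is in Section 3, and Section 4 deduces the two theorems. Section 5 discusses degenerate cases and is not needed for the proofs. The appendix proves two classical positivity facts.

## 1. Definitions and background

### 1.1 Kernels and their smoothness

The ground set $\Omega=\{x_1,\dots,x_n\}$ consists of distinct points of $\mathbb R^d$. The kernel $\kappa(x,y)=f(\|x-y\|)$ is positive definite on $\mathbb R^d$, in the sense that all its kernel matrices are positive semi-definite. As in [2], we assume that $f(t)=\sum_{j\ge0}f_jt^j$ for small $t\ge 0$. The *smoothness order* is
$$r=\min\{j\ge1: f_{2j-1}\ne0\},$$
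with $r=\infty$ if all odd coefficients vanish. We write
$$L_\varepsilon=[f(\varepsilon\|x_i-x_j\|)]_{i,j},\qquad D^{(p)}=[\|x_i-x_j\|^p]_{i,j}.$$
Limits and $O(\cdot)$ terms refer to $\varepsilon\downarrow0$ with everything else fixed.

For $X\subseteq\Omega$, $A_X$ is the principal submatrix of $A$ indexed by $X$, and $V(X)$ consists of the rows of $V$ indexed by $X$. Empty blocks are allowed, and an empty determinant equals 1.

### 1.2 Vandermonde and Wronskian matrices

For a multi-index $a\in\mathbb N^d$, let $v_a=(x_i^a)_{i\le n}$. The matrices $V_k$, $V_{\le k}$ and $V_{<k}$ collect the columns $v_a$ with $|a|=k$, $|a|\le k$ and $|a|<k$ respectively, ordered by degree. The matrix $V_{\le k}$ has $P_k=\binom{k+d}{d}$ columns, and $P_{-1}=0$.

Define numbers $W_{ab}=W_{ba}$ by expanding the even terms of the kernel:
$$f_{2j}\|x-y\|^{2j}=\sum_{|a|+|b|=2j}W_{ab}\,x^ay^b,\qquad W_{ab}=0\ \text{ if }|a|+|b|\text{ is odd}.\tag{1}$$
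The odd terms contribute a $C^{2r-2}$ function whose derivatives up to that order vanish at the origin. Hence $W_{ab}=\partial_x^a\partial_y^b\kappa(0,0)/(a!\,b!)$ when $|a|,|b|\le r-1$, and these are the entries of the usual Wronskian.

Let $W_{\le k}=[W_{ab}]_{|a|,|b|\le k}$ and $W_{<k}=W_{\le k-1}$. When $W_{<k}$ is invertible, write
$$W_{\le k}=\begin{pmatrix}W_{<k}&C_k^\top\\ C_k&H_k\end{pmatrix},\qquad \bar W_k=H_k-C_kW_{<k}^{-1}C_k^\top .$$
This is the matrix $\bar W$ of [2]. (The partitioned matrix is printed there as $W_{<k}$, but the stated dimensions and the proof show that $W_{\le k}$ is meant.)

**Lemma 1.1.**

(a) *For $k\le r-1$, the matrix $W_{\le k}$ is positive semi-definite. It is positive definite unless the spectral measure of $\kappa$ is carried by finitely many spheres centred at the origin. This exception never occurs when $r<\infty$, nor for the Gaussian kernel.*

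(b) *If $r<\infty$, then $(-1)^rD^{(2r-1)}$ and $f_{2r-1}D^{(2r-1)}$ are positive definite on $\ker V_{<r}^\top$.*

The proof is in the appendix.

## 2. L-ensembles and their limits

For a positive semi-definite matrix $M$, the law $DPP(M)$ gives each $X\subseteq\Omega$ a probability proportional to $\det M_X$. The law $|DPP|_m(M)$ does the same on the sets of size $m$.

**Definition 2.1** (Extended L-ensembles [14]). For a symmetric $A\in\mathbb R^{n\times n}$ and $V\in\mathbb R^{n\times q}$, set
$$w_{A,V}(X)=(-1)^q\det\begin{pmatrix}A_X&V(X)\\V(X)^\top&0\end{pmatrix}.$$
The law $DPP(A;V)$ is obtained by normalising these weights over all subsets, and $|DPP|_m(A;V)$ by normalising them over the subsets of size $m$. A law is *well defined* if its normalising sum is non-zero.

Two properties are immediate.

- **(W1)** $w_{A,V}(X)=0$ if $V(X)$ has rank less than $q$, and $w_{A,V}(X)=(\det V(X))^2$ if $|X|=q$.
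- **(W2)** $w_{cA,V}(X)=c^{|X|-q}\,w_{A,V}(X)$ for $|X|\ge q$ and $c\in\mathbb R$.

For (W2), multiply the first $|X|$ rows by $c$ and divide the last $q$ columns by $c$. The case $c=0$ follows by continuity.

**Lemma 2.2.** *Let $M_\varepsilon=A_\varepsilon+U_\varepsilon N_\varepsilon^{-1}U_\varepsilon^\top$ be positive semi-definite, where $N_\varepsilon\in\mathbb R^{q\times q}$ is positive definite and*
$$A_\varepsilon=A+O(\varepsilon),\qquad U_\varepsilon=V+O(\varepsilon),\qquad N_\varepsilon=O(\varepsilon).\tag{2}$$

(i) *The weights $w_{A,V}$ are non-negative. Moreover $DPP(M_\varepsilon)\to DPP(A;V)$ and $|DPP|_m(M_\varepsilon)\to|DPP|_m(A;V)$, in each case provided the limit is well defined. The total variation distance is $O(\varepsilon)$.*

(ii) *For every $t>0$, $\ \liminf\lambda_{\min}(M_\varepsilon)\ge\lambda_{\min}(A+tVV^\top)$.*

*Proof.* Taking the Schur complement of the lower right block gives, for every $X$,
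$$\det N_\varepsilon\cdot\det(M_\varepsilon)_X=(-1)^q\det\begin{pmatrix}(A_\varepsilon)_X&U_\varepsilon(X)\\U_\varepsilon(X)^\top&-N_\varepsilon\end{pmatrix}=w_{A,V}(X)+O(\varepsilon).$$
The left side is non-negative, hence so is $w_{A,V}(X)$. Divide this identity by its sum over all $X$, or over all $X$ of size $m$. That sum has a positive limit and the factor $\det N_\varepsilon$ cancels, which proves (i).

For small $\varepsilon$ we have $N_\varepsilon^{-1}\succeq tI$. Therefore $M_\varepsilon\succeq A_\varepsilon+tU_\varepsilon U_\varepsilon^\top\to A+tVV^\top$, which proves (ii). ∎

## 3. Kernel matrices in the flat limit

Rescaled kernel matrices have exactly the form that Lemma 2.2 requires.

**Proposition 3.1.** *Let $0\le p\le 2r-1$ be an integer, let $l=\lceil p/2\rceil$, and suppose that $W_{<l}$ is invertible. Then*
$$\varepsilon^{-p}L_\varepsilon=A_\varepsilon+U_\varepsilon N_\varepsilon^{-1}U_\varepsilon^\top,$$
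*where $N_\varepsilon$ is positive definite and (2) holds with $V=V_{<l}$ and*
$$A=A^{(p)}:=\begin{cases}V_l\bar W_lV_l^\top&\text{if $p$ is even},\\ f_pD^{(p)}&\text{if $p$ is odd}.\end{cases}$$

*Proof.* Let $B=f_pD^{(p)}$ if $p$ is odd, and $B=0$ otherwise. The odd coefficients of $f$ of order below $p$ vanish, so Taylor's formula and (1) give
$$L_\varepsilon=\sum_{|a|+|b|\le p}\varepsilon^{|a|+|b|}W_{ab}\,v_av_b^\top+\varepsilon^pB+O(\varepsilon^{p+1}).$$
Extending the sum to all $|a|,|b|\le p$ changes it by $O(\varepsilon^{p+1})$. Thus
$$L_\varepsilon=\Phi W_{\le p}\Phi^\top+\varepsilon^pB+O(\varepsilon^{p+1}),\qquad \Phi=[V_0,\ \varepsilon V_1,\ \dots,\ \varepsilon^pV_p].\tag{3}$$

Separate the degrees below $l$ from the others:
$$\Phi=[\,V\Delta,\ \ \varepsilon^lY\,],\qquad W_{\le p}=\begin{pmatrix}G&C^\top\\C&H\end{pmatrix}.$$
Here $\Delta=\operatorname{diag}(\varepsilon^{|a|})_{|a|<l}$ and $Y=[V_l,\ 0]+O(\varepsilon)$. The block $G=W_{<l}$ is positive semi-definite by Lemma 1.1(a) and invertible, hence positive definite.

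Now complete the square. With
$$U_\varepsilon=V+\varepsilon^l\,YCG^{-1}\Delta^{-1},\qquad S=H-CG^{-1}C^\top,$$
multiplying out shows that
$$\Phi W_{\le p}\Phi^\top=U_\varepsilon\,(\Delta G\Delta)\,U_\varepsilon^\top+\varepsilon^{2l}\,YSY^\top .$$
Substituting into (3) and dividing by $\varepsilon^p$ gives the required form, with
$$N_\varepsilon=\varepsilon^p\Delta^{-1}G^{-1}\Delta^{-1},\qquad A_\varepsilon=\varepsilon^{2l-p}\,YSY^\top+B+O(\varepsilon).$$

Since $\Delta^{-1}=O(\varepsilon^{1-l})$ and $p\ge 2l-1$, we have $U_\varepsilon=V+O(\varepsilon)$ and $N_\varepsilon=O(\varepsilon^{p+2-2l})=O(\varepsilon)$. If $p$ is odd, then $2l-p=1$ and $A_\varepsilon=B+O(\varepsilon)$. If $p$ is even, then $2l-p=0$ and $B=0$. The upper left block of $S$ is $\bar W_l$, so in that case $A_\varepsilon=V_l\bar W_lV_l^\top+O(\varepsilon)$. ∎

## 4. The two limit theorems

By Lemma 1.1(a), every invertibility assumption on a Wronskian below holds automatically when $r<\infty$, and also for the Gaussian kernel.

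### 4.1 Samples of fixed size

**Theorem 4.1** ([2, Theorem 5.1]). *Let $1\le m\le n$ and $\mathcal X_\varepsilon\sim|DPP|_m(L_\varepsilon)$. In each case below, $\mathcal X_\varepsilon$ converges to the stated law whenever that law is well defined.*

1. *If $m=P_k$ with $k\le r-1$, and $W_{\le k}$ is invertible, the limit is $|DPP|_m(V_{\le k}V_{\le k}^\top)$. This equals $|DPP|_m(QQ^\top)$ for any orthonormal basis $Q$ of the column span of $V_{\le k}$.*
2. *If $P_{k-1}<m<P_k$ with $k\le r-1$, and $W_{<k}$ is invertible, the limit is $|DPP|_m(V_k\bar W_kV_k^\top;\,V_{<k})$.*
3. *If $r<\infty$ and $m>P_{r-1}$, the limit is $|DPP|_m((-1)^rD^{(2r-1)};\,V_{<r})$.*

*Proof.* Multiplying $L_\varepsilon$ by $\varepsilon^{-p}$ does not change a fixed-size ensemble, so we are free to choose $p$ in Proposition 3.1. By Lemma 2.2(i), the limit is $|DPP|_m(A^{(p)};V_{<l})$ as soon as this law is well defined.

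1. Take $p=2k+1$. Then $V_{<l}=V_{\le k}$ has $m$ columns, and by (W1) the weights are $(\det V_{\le k}(X))^2=\det(V_{\le k}V_{\le k}^\top)_X$. Passing to $Q$ multiplies all of them by one constant.
2. Take $p=2k$.
3. Take $p=2r-1$. By (W2), replacing $f_{2r-1}$ with $(-1)^r$ multiplies all weights of size $m$ by one non-zero constant. ∎

### 4.2 Samples of varying size

**Theorem 4.2** ([2, Theorem 5.2]). *Let $p\in\mathbb N$, $\alpha>0$, $l=\lceil p/2\rceil$ and $\mathcal X_\varepsilon\sim DPP(\alpha\varepsilon^{-p}L_\varepsilon)$.*

1. *If $p>2r-1$, then $\mathbf P(\mathcal X_\varepsilon=\Omega)\to1$.*

*Suppose now that $p\le 2r-1$ and that $W_{<l}$ is invertible. If $V_{<l}$ has rank $n$, then again $\mathbf P(\mathcal X_\varepsilon=\Omega)\to1$. If $V_{<l}$ has rank $P_{l-1}$, the limit is as follows.*

2. *For $p<2r-1$:*
   - (a) *if $p$ is odd, the limit is $|DPP|_{P_{l-1}}(V_{<l}V_{<l}^\top)$;*
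   - (b) *if $p$ is even, the limit is $DPP(\alpha V_l\bar W_lV_l^\top;\,V_{<l})$.*
3. *For $p=2r-1$, the limit is $DPP(\alpha f_{2r-1}D^{(2r-1)};\,V_{<r})$.*

*Proof.* Put $M_\varepsilon=\alpha\varepsilon^{-p}L_\varepsilon$. When $p\le 2r-1$, Proposition 3.1 shows that Lemma 2.2 applies to $M_\varepsilon$, with the triple $(\alpha A_\varepsilon,U_\varepsilon,N_\varepsilon/\alpha)$.

*Cases 2 and 3.* Since $V_{<l}$ has full column rank, some set of size $P_{l-1}$ has positive weight by (W1). Hence the limit is $DPP(\alpha A^{(p)};V_{<l})$, which gives 2(b) and 3. In case 2(a) we have $A^{(p)}=0$. By (W1) and (W2), only sets of size $P_{l-1}$ then carry weight, and that weight is $(\det V_{<l}(X))^2$.

*The limit $\Omega$.* If $\lambda_1,\dots,\lambda_n$ are the eigenvalues of $M_\varepsilon$, then
$$\mathbf P(\mathcal X_\varepsilon=\Omega)=\frac{\det M_\varepsilon}{\det(I+M_\varepsilon)}=\prod_{i}\frac{\lambda_i}{1+\lambda_i}.\tag{4}$$
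It therefore suffices to show that $\lambda_{\min}(M_\varepsilon)\to\infty$.

If $p\le2r-1$ and $V_{<l}$ has rank $n$, then $V_{<l}V_{<l}^\top$ is positive definite, and we let $t\to\infty$ in Lemma 2.2(ii).

If $p>2r-1$, put $A=f_{2r-1}D^{(2r-1)}$ and $V=V_{<r}$. Then $A+tVV^\top$ is positive definite for some $t>0$. Otherwise there would be unit vectors $c_t$, $t=1,2,\dots$, with
$$c_t^\top Ac_t+t\|V^\top c_t\|^2\le0.$$
A limit point $c$ would satisfy $V^\top c=0$ and $c^\top Ac\le0$, contradicting Lemma 1.1(b). Proposition 3.1 with exponent $2r-1$ and Lemma 2.2(ii) now show that $\lambda_{\min}(\varepsilon^{-(2r-1)}L_\varepsilon)$ stays bounded away from zero. Since $p>2r-1$, it follows that $\lambda_{\min}(M_\varepsilon)\to\infty$. ∎

## 5. Degenerate cases

### 5.1 When the limits are well defined

By (W1), each limiting law of the form $DPP(A;V)$ or $|DPP|_m(A;V)$ requires $V$ to have full column rank. That condition is part of the definition of an extended L-ensemble in [2]. In the other direction we have:

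- **(W3)** If $V(X)$ has full column rank and $A_X$ is positive definite on $\ker V(X)^\top$, then $w_{A,V}(X)\ne0$.

Indeed, $A_Xc+V(X)u=0$ and $V(X)^\top c=0$ imply $c^\top A_Xc=0$. Hence $c=0$, and then $u=0$.

Full column rank therefore suffices in cases 1 and 3 of Theorem 4.1, by (W1) in the first and by (W3) and Lemma 1.1(b) in the second.

In case 2, it suffices that in addition $W_{\le k}$ be positive definite and $\operatorname{rank}V_{\le k}\ge m$. To see this, choose $P_{k-1}$ points with independent rows in $V_{<k}$, and extend them to a set $X$ of $m$ points with independent rows in $V_{\le k}$. A non-zero $c\in\ker V_{<k}(X)^\top$ then has $V_k(X)^\top c\ne0$, so (W3) applies.

### 5.2 The rank condition for the limit $\Omega$

In [2], the condition for the limit $\Omega$ is written $P_{l-1}\ge n$. This is equivalent to $\operatorname{rank}V_{<l}=n$ when $d=1$ or when the points are generic. In general, for $p\le2r-1$, the rank condition is necessary.

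Indeed, if $c\neq0$ and $V_{<l}^\top c=0$, then $\Phi^\top c=O(\varepsilon^l)$, and (3) gives $c^\top L_\varepsilon c=O(\varepsilon^p)$. So $\lambda_{\min}(M_\varepsilon)$ stays bounded and (4) does not tend to 1. An example is three collinear points in the plane, with the Gaussian kernel and $p=3$.

### 5.3 A singular Wronskian

The proof in [2] cancels the determinant of the Wronskian, and Theorem 4.1 can fail when this determinant is zero. Take $d=2$ and $f=J_0$, one of the Bessel kernels known to be exceptional in flat interpolation [6, 9]. Its spectral measure is uniform on the unit circle, and $r=\infty$.

Write the points as complex numbers $z=\rho e^{i\theta}$. Neumann's addition theorem states that
$$J_0(\varepsilon|z-z'|)=J_0(\varepsilon\rho)J_0(\varepsilon\rho')+2\sum_{j\ge1}J_j(\varepsilon\rho)J_j(\varepsilon\rho')\cos j(\theta-\theta').$$
Use $J_j(t)=(t/2)^j(1+O(t^2))/j!$ and place the terms with $j\le2$ in $U_\varepsilon N_\varepsilon^{-1}U_\varepsilon^\top$. Then Lemma 2.2 applies to $\varepsilon^{-6}L_\varepsilon$, with
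$$V=[1,\ \operatorname{Re}z,\ \operatorname{Im}z,\ \operatorname{Re}z^2,\ \operatorname{Im}z^2]$$
and $A$ a positive multiple of $[\operatorname{Re}(z_i^3\bar z_j^3)]$.

Let $X$ be the set of sixth roots of unity, $\Omega=X\cup\{0\}$ and $m=6=P_2$. The kernel of $V(X)^\top$ is spanned by $(z^3)_{z\in X}$, so by (W3) the set $X$ has positive probability in the limit. The law $|DPP|_6(V_{\le2}V_{\le2}^\top)$ is well defined, because no conic contains $\Omega$. However, it gives $X$ probability zero, because $X$ lies on a circle.

### 5.4 Ground sets that are not unisolvent

Spectral asymptotics for such sets are studied in [5, 15]. Our calculation also extends to them.

Let $V'$ consist of the columns of $V_{<l}$ that are not combinations of earlier columns, and let $\Delta'$ be the matching part of $\Delta$. Then $V_{<l}=V'R$, where $R$ contains an identity block and $R_{ab}=0$ for $|a|>|b|$. Consequently
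$$V_{<l}\Delta=V'\Delta'R_\varepsilon,\qquad R_\varepsilon=[\varepsilon^{|b|-|a|}R_{ab}]=R_0+O(\varepsilon),$$
and $R_0$ has full row rank.

In the proof of Proposition 3.1, replace $V,\Delta,G,C$ by $V',\Delta',R_\varepsilon GR_\varepsilon^\top,CR_\varepsilon^\top$. The new $G$ has a positive definite limit, so all the estimates are unchanged. Cases 2 and 3 of Theorem 4.2 thus hold for every ground set, with $V_{<l}$ replaced by $V'$, $P_{l-1}$ by $\operatorname{rank}V_{<l}$, and $\bar W_l$ by
$$H_l-C_lR_0^\top(R_0W_{<l}R_0^\top)^{-1}R_0C_l^\top .$$

## 6. Concluding remarks

All the regimes come from splitting the Taylor expansion at degree $\lceil p/2\rceil$. Monomials of lower degree have diverging weight and become the border of the determinant. What remains at order $\varepsilon^p$ becomes its main block. For odd $p$ this remainder does not involve the Wronskian, which explains why those limits are universal, up to the constant $f_p$.

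In Theorem 4.1 and in cases 2 and 3 of Theorem 4.2, the proof also bounds the total variation distance by $O(\varepsilon)$. The constant depends on $\Omega$, and we make no claim about growing or continuous ground sets.

## Appendix: Proof of Lemma 1.1

Part (a) is the usual spectral argument; compare [1, 9]. Part (b) is essentially due to Micchelli [12].

**(a)** The function $z\mapsto f(\|z\|)$ is positive definite and continuous at 0. By Bochner's theorem it equals $\int e^{i\omega\cdot z}\,d\mu(\omega)$ for a unique finite positive measure $\mu$, the spectral measure. By uniqueness, $\mu$ is invariant under orthogonal maps.

A finite positive measure on $\mathbb R$ whose Fourier transform is $2k$ times differentiable at 0 has a finite moment of order $2k$ [10, §2.3]. Since $f(|t|)$ is $C^{2k}$ near 0 for $k\le r-1$, this applies to each marginal of $\mu$. Differentiating under the integral gives, for real $u$,
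$$u^\top W_{\le k}u=\int|g(\omega)|^2\,d\mu(\omega)\ge0,\qquad g(\omega)=\sum_{|a|\le k}u_a\frac{(i\omega)^a}{a!}.$$

Suppose the integral vanishes for some $u\ne0$. Then the non-zero polynomial $g$ vanishes on the support of $\mu$, which is a union of spheres centred at 0. On some line through 0, $g$ has only finitely many zeros, so there are only finitely many spheres. In that case $\mu$ has compact support, so $f(|t|)$ is smooth at 0 and $r=\infty$. For the Gaussian kernel, $\mu$ has a density, so this cannot happen.

**(b)** Let $c\ne0$ with $V_{<r}^\top c=0$. For $j<r$, every monomial $x^ay^b$ of $\|x-y\|^{2j}$ has $|a|<r$ or $|b|<r$. Hence $c^\top D^{(2j)}c=0$.

For $u\ge0$, a change of variable gives
$$\int_0^\infty\Big(e^{-su}-\sum_{j<r}\frac{(-su)^j}{j!}\Big)s^{-r-1/2}\,ds=(-1)^r\gamma\,u^{r-1/2}.$$
The integral converges at both ends, and $\gamma>0$ because the Taylor remainder has sign $(-1)^r$. Put $u=\|x_i-x_j\|^2$ and sum against $c_ic_j$. The polynomial terms drop out, leaving
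$$(-1)^r\gamma\;c^\top D^{(2r-1)}c=\int_0^\infty\sum_{i,j}c_ic_j\,e^{-s\|x_i-x_j\|^2}\,s^{-r-1/2}\,ds.$$
The double sum is non-negative because the Gaussian kernel is positive definite, and it tends to $\|c\|^2$ as $s\to\infty$. The integral is therefore positive.

Finally,
$$0\le c^\top L_\varepsilon c=\varepsilon^{2r-1}f_{2r-1}\,c^\top D^{(2r-1)}c+O(\varepsilon^{2r}).$$
The leading coefficient is non-zero by the above, so it is positive. ∎
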